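\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prs}{Pr}

\begin{document}

\title{A spectral approach to maximum likelihood estimation for hyperbolic dynamics observed in noise}
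\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth family of hyperbolic attractors we ask how accurately the parameter can be recovered from one noisy orbit. The maximum likelihood estimator is known to be consistent. We prove that the model is locally asymptotically normal at every noise level. Under the usual identifiability conditions it follows that the estimator is asymptotically normal at rate $n^{-1/2}$, that it is efficient, and that the Bernstein--von Mises theorem holds. The Fisher information vanishes exactly in the directions in which the observed statistics have zero linear response, and we compute its small-noise limit. The proof treats the likelihood as an operator cocycle over the observation process and adapts the lifting method of Crimmins and Nakano to unbounded weights.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of the parameters of a chaotic system from a single orbit that is seen only through noise. We begin with the model. Let $f_\theta:M\to M$ be a smooth family of diffeomorphisms, indexed by $\theta\in\R^d$, each having a mixing hyperbolic attractor $\Lambda_\theta$ with SRB measure $m_\theta$. An initial state $X_0$ is drawn from $m_\theta$ and evolves deterministically, so that $X_k=f_\theta^k(X_0)$. One observes
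\begin{equation}\label{eq:model}
Y_k=h_\theta(X_k)+\Gamma_\theta^{1/2}Z_k ,
\end{equation}
where $h_\theta:M\to\R^D$ is smooth, $\Gamma_\theta$ is positive definite, and the $Z_k$ are independent standard Gaussian vectors. Writing $g_\theta(\cdot\,|\,x)$ for the density of $Y_k$ given $X_k=x$, the likelihood of the first $n$ observations is
\begin{equation}\label{eq:lik}
p_\theta(Y_0,\dots,Y_{n-1})=\int\prod_{k=0}^{n-1}g_\theta\big(Y_k\,|\,f_\theta^k x\big)\,dm_\theta(x).
\end{equation}
A maximiser $\hat\theta_n$ of \eqref{eq:lik} is a \emph{maximum likelihood estimator} (MLE). One wants to know how fast it converges, what its limit law is, and whether another estimator can do better.

When the hidden process is a Markov chain with nondegenerate transitions, these questions have complete answers. Consistency goes back to \cite{BP,Leroux} and was obtained in great generality in \cite{DMOH}. Asymptotic normality was proved in \cite{BP,BRR} for finite state spaces, and in \cite{JP,DMR} for general state spaces under a minorisation condition on the transition density.

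Much less is known for deterministic hidden dynamics, although the problem has been studied at least since \cite{Berliner}; see the survey \cite{MMP}. The closest result is due to McGoff, Mukherjee, Nobel and Pillai \cite{MMNP}, who proved consistency of the MLE for Gibbs measures on subshifts of finite type and for Axiom A attractors. Consistency of Gibbs posteriors is treated in \cite{MMN}, recovery of the orbit in \cite{Lalley}, and stability of the optimal filter at a fixed parameter in \cite{BDM,OKB}. As far as we know, the rate, the limit law and the efficiency of the MLE have remained open. The methods for Markov chains do not apply, because the transition kernel is a point mass that moves with $\theta$. Even the rate is not obvious. The $\theta$-derivative of the integrand in \eqref{eq:lik} grows exponentially with $n$, and rates faster than $n^{-1/2}$ have been reported numerically for some systems that are not uniformly hyperbolic \cite{HT}.

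Our starting point is that \eqref{eq:lik} is computed by a product of weighted transfer operators, the $k$-th weight being determined by the data. This is an operator cocycle over the shift on observation sequences, and the regularity of the likelihood in $\theta$ is a quenched response problem for it. Crimmins and Nakano \cite{CN}, building on \cite{Nakano}, solve such problems by lifting the cocycle to a single operator on a space of sections over the base. They then expand its fixed point along a scale of Banach spaces, as in the perturbation theory of Gou\"ezel, Keller and Liverani \cite{KL,GL}. We use this idea to prove the following result, stated precisely in Theorems \ref{thm:stat}, \ref{thm:attractor} and \ref{thm:small}.

\begin{theoremA}
The model \eqref{eq:model} is locally asymptotically normal at every parameter $\theta_0$, with a finite Fisher information matrix $I$, whatever the noise level. If $\theta_0$ is identifiable and $I$ is invertible, then
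\[
\sqrt n\,(\hat\theta_n-\theta_0)\Longrightarrow \mathcal N(0,I^{-1}),
\]
the MLE is efficient, and the posterior distribution is asymptotically Gaussian. For a known noise covariance, $I$ vanishes in a direction $v$ if and only if every smooth function of finitely many of the variables $h_\theta(X_k)$ has zero linear response in the direction $v$.
\end{theoremA}

Thus sensitive dependence does not improve the rate of estimation for a hyperbolic attractor. The asymptotic theory holds for general hidden Gibbs models, including non-Gaussian noise. We make no claim about flows or about non-uniformly hyperbolic maps.

The theorem of \cite{CN} requires a Markov cocycle that is bounded and mixes uniformly over the base. Ours has none of these properties, since Gaussian weights are unbounded. We normalise it by its own equivariant density and lift it to the scale of spaces $L^p$, $p<\infty$. Each application of the resolvent then costs integrability, where in \cite{CN} each derivative costs smoothness. We also enlarge the base so that any set of observations may be deleted. A single lifted operator then controls all finite-sample likelihoods at once. The normalisation is close to that of Sedro and Rugh \cite{SR}, who prove smoothness of the top exponent of uniformly bounded cocycles. Response for non-uniform or nonautonomous systems is studied in \cite{DGS,DH,GaLu}. Once the conditional log-likelihoods are under control, our statistical argument follows the pattern of \cite{BRR}.

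Section \ref{sec:prelim} fixes notation and recalls the results that we quote. In Section \ref{sec:lift} we construct the lift and prove the main abstract result, Theorem \ref{thm:main}. Section \ref{sec:app} contains the statistical consequences, first for hidden Gibbs models and then for hyperbolic attractors. A technical estimate on products of transfer operators is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

The following conventions are in force throughout.
\begin{enumerate}
\item The letter $C$ denotes a constant that may change from line to line. It never depends on the data or on the time indices.
\item The symbols $\partial^\alpha$ and $\nabla$ denote derivatives in $\theta$, and $\partial_v$ is the derivative at $\theta_0$ in the direction $v$.
\item We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the law of the data. A random variable is \emph{moderate} if it lies in $L^p$ for every $p<\infty$.
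\item A sequence of random variables $\rho_n\ge0$ is \emph{rapid} if $\|\rho_n\|_p=O(n^{-q})$ for all $p,q<\infty$. A rapid sequence tends to zero almost surely. Its positive powers and its tail sums are rapid, as is its product with any sequence whose $L^p$ norms grow polynomially.
\end{enumerate}

\subsection{Gibbs measures}

Let $\Sigma$ be a topologically mixing two-sided subshift of finite type, let $\Sigma^+$ be its one-sided version, and let $S$ be the shift on either. Fix $\tau\in(0,1)$. Let $\cH$ be the space of $F:\Sigma\to\R$ such that $|F(\xi)-F(\xi')|\le C\tau^{3N}$ whenever $\xi_i=\xi_i'$ for $|i|<N$. Its norm is $\sup|F|$ plus the best constant.

For $F:\Sigma^+\to\R$, let $[F]$ be the least constant such that $|F(x)-F(x')|\le[F]\tau^N$ whenever $x$ and $x'$ share their first $N\ge1$ symbols. Let $\cB$ be the space with norm $\|F\|=\sup|F|+[F]$. Both $\cH$ and $\cB$ are Banach algebras. Fix $x_*\in\Sigma^+$ and set $QF=F-F(x_*)$ and $\cB_0=Q\cB$. For $\psi\in\cB$ define
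\[
\cL_\psi F(x)=\sum_{Sz=x}e^{\psi(z)}F(z).
\]

We use the following classical facts \cite{Bowen,PP,RuelleTF,Young}. Each $\phi\in\cH$ has a pressure $\Prs(\phi)$ and a unique equilibrium state $\mu_\phi$, which is unchanged when a coboundary is added to $\phi$. The maps $\phi\mapsto\Prs(\phi)$ and $\phi\mapsto\mu_\phi\in\cH^*$ are analytic, and $D\Prs(\phi)=\mu_\phi$. The Gibbs property holds:
\[
\log\mu_\phi[\xi_0\dots\xi_{n-1}]=\sum_{k<n}\big(\phi(S^k\xi)-\Prs(\phi)\big)+O(1).
\]
H\"older observables have exponentially decaying correlations, and the probability that a Birkhoff average deviates from its mean by a fixed amount is exponentially small. Finally, if $\psi\in\cB$ and $F$ depends on finitely many coordinates, the Ruelle--Perron--Frobenius theorem gives
\begin{equation}\label{eq:rpf}
\mu_\psi(F)=\lim_{m\to\infty}\frac{\cL_\psi^{2m+1}(F\circ S^m)(x_*)}{\cL_\psi^{2m+1}1(x_*)}.
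\end{equation}

We need Sinai's reduction to one-sided functions in an explicit form. Choose an admissible past for each symbol, and let $x^*\in\Sigma$ be the resulting extension of $x\in\Sigma^+$. For $F\in\cH$ set
\[
T_0F(x)=F(x^*),\qquad T_kF(x)=F(S^kx^*)-F\big(S^{k-1}(Sx)^*\big)\quad(k\ge1).
\]
For $\xi\in\Sigma$ write $\xi^{(j)}=(\xi_j,\xi_{j+1},\dots)\in\Sigma^+$.

\begin{lemma}\label{lem:sinai}
We have $\|T_kF\|\le C\tau^k\|F\|_{\cH}$ and $F(\xi)=\sum_{k\ge0}T_kF(\xi^{(-k)})$. In particular $F$ is cohomologous to $\sum_kT_kF\in\cB$.
\end{lemma}

\begin{proof}
Suppose $\|F\|_\cH=1$. Then $|T_kF|\le C\tau^{3k}$. If $x,x'$ share $N\ge1$ symbols, then
\[
|T_kF(x)-T_kF(x')|\le C\min\{\tau^{3k},\tau^{3(N-k)}\}\le C\tau^{k+N}.
\]
The partial sums of the series telescope to $F\big(S^k(\xi^{(-k)})^*\big)$, which tends to $F(\xi)$.
\end{proof}

\subsection{Hyperbolic attractors}\label{ss:attr}

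Let $O\subset\R^d$ be open and let $(f_\theta)_{\theta\in O}$ be a $C^\infty$ family of diffeomorphisms of a Riemannian manifold $M$. We assume that there is a relatively compact open set $U$ with $f_\theta(\overline U)\subset U$ such that each $\Lambda_\theta=\bigcap_{n\ge0}f_\theta^n(U)$ is hyperbolic and topologically mixing. The SRB measure $m_\theta$ has support $\Lambda_\theta$. The next statement combines Markov partitions \cite{Bowen} with the smooth dependence, in a H\"older norm, of the structural conjugacy and of the unstable bundle \cite{Contreras,Ruelle97}.

\begin{proposition}\label{prop:coding}
Let $\theta_1\in O$ and $r\ge1$. There are a closed ball $K$ centred at $\theta_1$, a mixing subshift $\Sigma$, a number $\tau$, and surjections $\pi_\theta:\Sigma\to\Lambda_\theta$, $\theta\in K$, with the following properties.
\begin{enumerate}
\item $\pi_\theta=j_\theta\circ\pi_{\theta_1}$ and $f_\theta\circ\pi_\theta=\pi_\theta\circ S$, where $j_\theta:\Lambda_{\theta_1}\to\Lambda_\theta$ is the conjugacy close to the identity.
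\item For every $C^\infty$ function $\Psi(\theta,x)$, the map $\theta\mapsto\Psi(\theta,\pi_\theta(\cdot))\in\cH$ is $C^{r+1}$.
\item The map $\theta\mapsto\phi_\theta=-\log|\det Df_\theta|_{E^u_\theta}|\circ\pi_\theta\in\cH$ is $C^{r+1}$, and $m_\theta=(\pi_\theta)_*\mu_{\phi_\theta}$.
\end{enumerate}
\end{proposition}

\subsection{Local asymptotic normality}

A model with log-likelihoods $\ell_n$ is \emph{locally asymptotically normal} (LAN) at $\theta_0$, with \emph{Fisher information} $I$, if under $\theta_0$
\[
\ell_n(\theta_0+v/\sqrt n)-\ell_n(\theta_0)=v\cdot V_n-\tfrac12\,v\cdot Iv+o_P(1),\qquad V_n\Longrightarrow\mathcal N(0,I),
\]
uniformly for $v$ in compact sets. The parameters $\theta_0$ and $\theta_0+v/\sqrt n$ then give contiguous laws, so no estimator has a locally uniform rate better than $n^{-1/2}$.

Suppose that $I$ is invertible. The H\'ajek--Le Cam theorem \cite[Chapter II]{IH}, \cite[Chapter 8]{vdV} states that, for all estimators $t_n$ and every bounded, continuous, symmetric, quasi-convex loss $w$,
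\[
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|\theta-\theta_0|\le c/\sqrt n}\E_\theta\, w\big(\sqrt n(t_n-\theta)\big)\ge\int w\,d\mathcal N(0,I^{-1}).
\]
The bound is attained if $\sqrt n(t_n-\theta_0)=I^{-1}V_n+o_P(1)$. Such estimators are called \emph{efficient}.

\section{A spectral approach to likelihood cocycles}\label{sec:lift}

Let $\cY$ be a standard Borel space, let $W:\cY\to[1,\infty)$ be measurable, let $K\subset\R^d$ be a closed ball, and fix $r\ge1$. We are given potentials $\phi_\theta$, jointly measurable log-densities $G_\theta(y,\xi)$, and a probability $\PP$ on $\cY^\Z$ that is invariant under the shift $\sigma$. We assume the following.
\begin{enumerate}[label=(HG\arabic*),leftmargin=4em]
\item\label{HG1} The map $K\ni\theta\mapsto\phi_\theta\in\cH$ is $C^{r+1}$.
\item\label{HG2} For each $y\in\cY$ the map $\theta\mapsto G_\theta(y,\cdot)\in\cH$ is $C^{r+1}$, and $\|\partial^\alpha G_\theta(y,\cdot)\|_\cH\le CW(y)$ for $|\alpha|\le r+1$.
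\item\label{HG3} The variable $W(y_0)$ is moderate, and for some $C$ we have $\PP\big(\sum_{k<n}W(y_k)>Cn\big)=O(n^{-q})$ for every $q$.
\end{enumerate}
Write $\mu_\theta=\mu_{\phi_\theta}$. We discard the invariant null set of sequences along which $W(y_k)$ is not $O(1+|k|)$.

\begin{definition}
The \emph{extended base} is $\Omega=\cY^\Z\times\{0,1\}^\Z\times\Z$, with the invertible map $\sigma(y,e,t)=(\sigma y,\sigma e,t-1)$. The \emph{mask} $e$ records which observations are used, and $t$ is the time at which the computation starts. For $\omega=(y,e,t)$ set
\[
\psi_{\theta,\omega}=\sum_{k\ge0}T_k\big(\phi_\theta+e_kG_\theta(y_k,\cdot)\big),\qquad \cL_{\theta,\omega}=\cL_{\psi_{\theta,\omega}}.
\]
We call $\cL_{\theta,\omega}$ the \emph{likelihood cocycle}.
\end{definition}

We usually omit $\theta$ from the notation. Define $u(\omega)\in\cB_0$ and $c(\omega)\in\R$ as follows. Put $u(\omega)=0$ if $t\ge0$ and $c(\omega)=0$ if $t>0$. For $t\le0$ put
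\begin{equation}\label{eq:fixed}
u(\sigma\omega)=Q\log\cL_\omega e^{u(\omega)},\qquad c(\omega)=\log\big(\cL_\omega e^{u(\omega)}\big)(x_*).
\end{equation}
Thus $e^u$ is an equivariant density and $e^c$ is its multiplier. For each $\omega$ the recursion has finitely many steps, so $u$ and $c$ are $C^{r+1}$ in $\theta$. The normalised operators
\[
A_\omega F=\frac{\cL_\omega(e^{u(\omega)}F)}{\cL_\omega e^{u(\omega)}}
\]
are Markov, in that they are positive and fix the constants. In particular $QA_\omega Q=QA_\omega$.

For a Banach space $E$, let $\cE_p(E)$ be the space of maps $v:K\times\Omega\to E$ for which there is $R\in L^p(\PP)$ with $\|v(\theta,(y,e,t))\|\le R(y)$ for all $\theta,e,t$. The norm of $v$ is the infimum of $\|R\|_p$. We call $v$ moderate if it lies in every $\cE_p(E)$. Composition with $\sigma$ is an isometry of these spaces. The \emph{lift} of the normalised cocycle acts on $\cB_0$-valued maps by
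\[
(\bA v)(\sigma\omega)=\begin{cases}QA_\omega v(\omega)&\text{if }t\le0,\\0&\text{if }t>0.\end{cases}
\]

To estimate it we introduce
\begin{equation}\label{eq:wab}
w_k=C_1\sum_{i\ge0}\tau^iW(y_{k+i}),\qquad a_k=\sum_{i\ge1}\tau^iw_{k-i},\qquad b_k=\frac4\tau\sum_{i\ge0}\tau^{i/2}a_{k-i}.
\end{equation}
By Lemma \ref{lem:sinai} we can choose $C_1\ge1$ so that $\|\partial^\alpha\psi_{\sigma^k\omega}\|\le w_k$ for $|\alpha|\le r+1$. The variables in \eqref{eq:wab} are stationary and moderate, and do not depend on $\theta$, $e$ or $t$. Fix $n_0$ such that any two symbols are joined by an admissible path of exactly $n_0$ steps. The following deterministic lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:det}
Let $\psi_k\in\cB$ satisfy $\|\psi_k\|\le w_k$ for $k\ge k_0$. Let $u_{k_0}\in\cB_0$ satisfy $[u_{k_0}]\le a_{k_0}$ and $\|u_{k_0}\|\le C_2a_{k_0}$. Set $u_{k+1}=Q\log\cL_{\psi_k}e^{u_k}$ and $A_kF=\cL_{\psi_k}(e^{u_k}F)/\cL_{\psi_k}e^{u_k}$. Then for $k\ge k_0$ and $n\ge1$, with $C$ depending only on $\Sigma$, $\tau$ and $C_2$:
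\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $[u_k]\le a_k$ and $\|u_k\|\le Ca_k$;
\item $\|A_kF\|\le Cb_{k+1}\|F\|$;
\item $\displaystyle\|QA_{k+n-1}\cdots A_kF\|\le Cb_{k+n}\prod_{i=1}^{\lfloor n/n_0\rfloor}\big(1-e^{-Cb_{k+in_0}}\big)\,\|F\|$.
\end{enumerate}
\end{lemma}

Let $\rho_n(y)$ denote the coefficient of $\|F\|$ in (iii) when $k=-n$.

\begin{proposition}\label{prop:lift}
The sequence $\rho_n$ is rapid. For all $p\ge1$ and $q$, the norm of $\bA^n:\cE_{2p}(\cB_0)\to\cE_p(\cB_0)$ is $O(n^{-q})$. Hence
\[
(1-\bA)^{-1}=\sum_{n\ge0}\bA^n
\]
is bounded from $\cE_{2p}(\cB_0)$ to $\cE_p(\cB_0)$.
\end{proposition}

\begin{proof}
Put $R=\sum_{i\in\Z}\tau^{|i|/3}W(y_i)$, which is moderate. From \eqref{eq:wab} we get $b_k\le CR\circ\sigma^k$, and therefore
\[
\sum_{-n<k\le0}b_k\le C\sum_{-n<k\le0}W(y_k)+CR+CR\circ\sigma^{-n}.
\]
By \ref{HG3} and Markov's inequality, this is at most $Cn$ outside an event whose probability is $O(n^{-q})$ for every $q$. Off that event, at least half of the numbers $b_{-n+in_0}$ in the product are bounded by a fixed constant. So $\rho_n\le Cb_0e^{-\gamma n}$ there, for some $\gamma>0$. Since $\rho_n\le Cb_0$ everywhere, $\rho_n$ is rapid.

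The value $(\bA^nv)(\omega)$ is either zero or $QA_{\sigma^{-1}\omega}\cdots A_{\sigma^{-n}\omega}v(\sigma^{-n}\omega)$. Lemma \ref{lem:det}, started from zero at time $t$, bounds its norm by $\rho_n(y)\|v(\sigma^{-n}\omega)\|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Main result}

For a finitely supported mask $e$, let
\[
\mathcal Z_\theta(y,e)=\int\exp\Big(\sum_ke_kG_\theta(y_k,S^k\xi)\Big)\,d\mu_\theta(\xi).
\]
Define the log-likelihood and the conditional log-likelihood by
\[
\ell_n(\theta)=\log\mathcal Z_\theta(y,1_{[0,n-1]}),\qquad\Delta_n(\theta)=\log\frac{\mathcal Z_\theta(y,1_{[-n,0]})}{\mathcal Z_\theta(y,1_{[-n,-1]})}.
\]
Since $\mu_\theta$ is invariant, $\ell_n=\sum_{k<n}\Delta_k\circ\sigma^k$.

\begin{theorem}\label{thm:main}
Assume \ref{HG1}--\ref{HG3}. There is a random function $\Delta\in C^r(K)$, depending only on $(y_k)_{k\le0}$, such that $\|\Delta\|_{C^r(K)}$ is moderate and $\|\Delta_n-\Delta\|_{C^r(K)}$ is rapid. Consequently
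\begin{equation}\label{eq:additive}
\sup_{n\ge1}\Big\|\ell_n-\sum_{k<n}\Delta\circ\sigma^k\Big\|_{C^r(K)}\quad\text{is moderate.}
\end{equation}
\end{theorem}

\begin{remark}
The law $\PP$ need not belong to the model, and it need not be related to $\Sigma$. We use this in Section \ref{sec:app}, where the true parameter and the candidate parameter may be coded by different subshifts.
\end{remark}

\begin{remark}
If $W$ is bounded, then $\bA$ has spectral radius less than one on the space of bounded sections, as in \cite{CN}. For unbounded $W$ it need not be bounded on any one of the spaces $\cE_p(\cB_0)$, which is why we use the whole scale.
\end{remark}

\subsection{The proof of Theorem \ref{thm:main}}

We first prove quenched response of order $r+1$ for the equivariant density.

\begin{lemma}\label{lem:response}
For $|\alpha|\le r+1$, the maps $\partial^\alpha u$ and $\partial^\alpha c$ are moderate.
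\end{lemma}

\begin{proof}
For $\alpha=0$ use Lemma \ref{lem:det}(i) and the bound $|c|\le w_0+\|u\|+C$. Let $|\alpha|\ge1$, and suppose that the claim holds at all lower orders. Repeated differentiation gives
\begin{equation}\label{eq:faa}
\partial^\alpha\log\cL_\omega e^{u(\omega)}=A_\omega\,\partial^\alpha u(\omega)+J_\alpha(\omega).
\end{equation}
Here $J_\alpha$ is the sum of $A_\omega\partial^\alpha\psi_\omega$ and a universal polynomial in functions of the form
\[
A_\omega\Big(\prod_i\partial^{\beta_i}\big(\psi_\omega+u(\omega)\big)\Big),\qquad1\le|\beta_i|<|\alpha|.
\]
Set $J_\alpha(\omega)=0$ if $t>0$. As $\cB$ is an algebra, the inductive hypothesis and Lemma \ref{lem:det}(ii) show that $J_\alpha$ is moderate.

By \eqref{eq:fixed} and \eqref{eq:faa} we have $(1-\bA)\partial^\alpha u=QJ_\alpha\circ\sigma^{-1}$. At any fixed $\omega$, $(\bA^nv)(\omega)$ vanishes once $n>|t|$. Iterating the equation therefore gives
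\[
\partial^\alpha u=(1-\bA)^{-1}\big(QJ_\alpha\circ\sigma^{-1}\big),
\]
which is moderate by Proposition \ref{prop:lift}. Evaluating \eqref{eq:faa} at $x_*$ gives the claim for $\partial^\alpha c$.
\end{proof}

Next we show that $c$ depends only weakly on distant observations. Say that $\omega=(y,e,t)$ and $\omega'=(y,e',t')$ are \emph{$n$-close} if $e_k=e_k'$ for $|k|\le n$, and either $t=t'$ or $t,t'\le-n$.

\begin{lemma}\label{lem:local}
There is a rapid sequence $\rho_n'$ such that $\|c(\omega)-c(\omega')\|_{C^r(K)}\le\rho_n'(y)$ whenever $\omega$ and $\omega'$ are $n$-close.
\end{lemma}

\begin{proof}
We first bound the difference at a fixed $\theta$. The case $t=t'>0$ is trivial, so assume $t,t'\le0$ and put $k_0=\max\{-n,t\}$. For $s\in[0,1]$, apply Lemma \ref{lem:det} to
\[
\psi_k^s=(1-s)\psi_{\sigma^k\omega}+s\psi_{\sigma^k\omega'},\qquad u_{k_0}^s=(1-s)u(\sigma^{k_0}\omega)+su(\sigma^{k_0}\omega').
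\]
Its hypotheses hold by convexity. The resulting $u_k^s$ and $A_k^s$ satisfy
\[
\partial_su_{k+1}^s=QA_k^s\big(\partial_su_k^s+\partial_s\psi_k^s\big).
\]
For $k_0\le k\le0$, the potential $\psi_{\sigma^k\omega}$ involves the mask only at sites $\ge k\ge -n$, and among these the two masks differ only at sites $>n$. Hence $\|\partial_s\psi_k^s\|\le C\tau^nw_n$. Also $\partial_su_{k_0}^s=0$ if $k_0>-n$, while $\|\partial_su_{k_0}^s\|\le Ca_{-n}$ if $k_0=-n$. Lemma \ref{lem:det}(iii) now gives
\[
\|\partial_su_0^s\|\le C\rho_na_{-n}+Cnb_0\tau^nw_n .
\]
The $s$-derivative of $\log(\cL_{\psi_0^s}e^{u_0^s})(x_*)$ equals $A_0^s(\partial_su_0^s+\partial_s\psi_0^s)(x_*)$. Integrating over $s$, we bound $\|c(\omega)-c(\omega')\|_{C^0(K)}$ by a rapid sequence.

By Lemma \ref{lem:response}, the $C^{r+1}(K)$ norm of this difference has a moderate bound. The claim follows from the interpolation inequality
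\[
\|F\|_{C^r(K)}\le C\|F\|_{C^0(K)}^{1/(r+1)}\|F\|_{C^{r+1}(K)}^{r/(r+1)}.\qedhere
\]
\end{proof}

It remains to express the likelihood through $c$.

\begin{lemma}\label{lem:formula}
For finitely supported masks $e$ and $e'$,
\[
\log\frac{\mathcal Z_\theta(y,e)}{\mathcal Z_\theta(y,e')}=\lim_{m\to\infty}\sum_{|j|\le m}\Big(c\big(\sigma^j(y,e,-m)\big)-c\big(\sigma^j(y,e',-m)\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\omega=(y,e,-m)$ and $\phi^+=\sum_kT_k\phi_\theta$. By \eqref{eq:fixed},
\[
\exp\sum_{|j|\le m}c(\sigma^j\omega)=\cL_{\sigma^m\omega}\cdots\cL_{\sigma^{-m}\omega}1(x_*).
\]
Let $\mu^m$ be the probability on $\Sigma$ that gives the point $S^mz^*$, for $S^{2m+1}z=x_*$, a weight proportional to $\exp\sum_{i=0}^{2m}\phi^+(S^iz)$. For large $m$, dividing the last display by $\cL_{\phi^+}^{2m+1}1(x_*)$ gives
\[
\int\exp\Big(\sum_ke_k\sum_{i=0}^{k+m}\big(T_iG_\theta(y_k,\cdot)\big)(\xi^{(k-i)})\Big)\,d\mu^m(\xi).
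\]
By Lemma \ref{lem:sinai} the exponent converges uniformly to $\sum_ke_kG_\theta(y_k,S^k\xi)$. By \eqref{eq:rpf}, $\mu^m$ converges weakly to $\mu_{\phi^+}=\mu_\theta$. So the integral tends to $\mathcal Z_\theta(y,e)$. The divisor does not depend on $e$, and the lemma follows.
\end{proof}

We can now prove the theorem. For any mask $e$, let $e^1$ and $e^0$ be obtained by setting its entry at $0$ to $1$ and to $0$ respectively. Put
\[
\mathcal D(e,m)=\sum_{|j|\le m}\Big(c\big(\sigma^j(y,e^1,-m)\big)-c\big(\sigma^j(y,e^0,-m)\big)\Big).
\]
For $j\ne0$ the two points in the $j$-th term are $(|j|-1)$-close, so that term has $C^r(K)$ norm at most $\rho'_{|j|-1}\circ\sigma^j$. Together with Lemma \ref{lem:response} for $j=0$, this gives a moderate bound on $\|\mathcal D(e,m)\|_{C^r(K)}$ that is independent of $e$ and $m$.

Suppose that $e$ and $\tilde e$ agree on $[-n,n]$ and that $m,\tilde m\ge n$. For $|j|\le n/2$ and $i\in\{0,1\}$, the points $\sigma^j(y,e^i,-m)$ and $\sigma^j(y,\tilde e^i,-\tilde m)$ are $\lfloor n/2\rfloor$-close. Therefore
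\[
\|\mathcal D(e,m)-\mathcal D(\tilde e,\tilde m)\|_{C^r(K)}\le2\sum_{|j|\le n/2}\rho'_{\lfloor n/2\rfloor}\circ\sigma^j+2\sum_{|j|>n/2}\rho'_{|j|-1}\circ\sigma^j,
\]
and the right-hand side is rapid.

Taking $\tilde e=e$, we see that $\mathcal D(e)=\lim_m\mathcal D(e,m)$ exists in $C^r(K)$ almost surely. Lemma \ref{lem:formula} gives $\Delta_n=\mathcal D(1_{[-n,0]})$. Define $\Delta=\mathcal D(1_{(-\infty,0]})$. The two masks agree on $[-n,n]$, so $\|\Delta_n-\Delta\|_{C^r(K)}$ is rapid. As a limit of the $\Delta_n$, the function $\Delta$ depends only on $(y_k)_{k\le0}$. Finally, the supremum in \eqref{eq:additive} is at most $\sum_k\|\Delta_k-\Delta\|_{C^r(K)}\circ\sigma^k$, which is moderate. \qed

\section{Applications to statistical inference}\label{sec:app}

We first derive the asymptotic theory for an abstract class of models. We then specialise to hyperbolic attractors.

\subsection{Hidden Gibbs models}

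Fix a $\sigma$-finite measure $dy$ on $\cY$, and suppose that each $e^{G_\theta(\cdot,\xi)}$ is a probability density. Draw $\xi$ from $\mu_\theta$ and, given $\xi$, draw the $Y_k$ independently with densities $e^{G_\theta(\cdot,S^k\xi)}$. This defines a stationary law $\PP_\theta$ whose log-likelihood is $\ell_n(\theta)$. We need one more condition.
\begin{enumerate}[label=(HG4),leftmargin=4em]
\item\label{HG4} The envelope $\bar g(y)=\sup_{\theta\in K,\,\xi\in\Sigma}e^{G_\theta(y,\xi)}$ satisfies $\int W^p\bar g\,dy<\infty$ for every $p$.
\end{enumerate}

\begin{definition}
A model $(\PP_\theta)_{\theta\in O}$ is a \emph{hidden Gibbs model of order $r$} if every point of $O$ is the centre of a ball $K$ on which the likelihoods have the above form and \ref{HG1}, \ref{HG2} and \ref{HG4} hold. The subshift may depend on the ball, but $W$ may not.
\end{definition}

From now on the data have law $\PP=\PP_{\theta_0}$.

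\begin{theorem}\label{thm:stat}
Consider a hidden Gibbs model of order $r\ge2$, and let $\theta_0\in O$.
\begin{enumerate}
\item Almost surely $\ell_n/n$ converges, in $C^r$ on compact sets, to a deterministic function $H$. If $\PP_\theta\ne\PP_{\theta_0}$, then $H(\theta)<H(\theta_0)$.
\item The model is LAN at $\theta_0$, with $V_n=n^{-1/2}\nabla\ell_n(\theta_0)$ and $I=-\nabla^2H(\theta_0)$.
\end{enumerate}
Suppose further that $I$ is invertible, and that $\Theta\subset O$ is a compact neighbourhood of $\theta_0$ with $\PP_\theta\neq\PP_{\theta_0}$ for $\theta\in\Theta\setminus\{\theta_0\}$. Let $\hat\theta_n$ be a measurable maximiser of $\ell_n$ on $\Theta$.
\begin{enumerate}[resume]
\item Almost surely $\hat\theta_n\to\theta_0$. The estimator is efficient, and
\[
\sqrt n(\hat\theta_n-\theta_0)\Longrightarrow\mathcal N(0,I^{-1}),\qquad2\big(\ell_n(\hat\theta_n)-\ell_n(\theta_0)\big)\Longrightarrow\chi^2_d .
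\]
\item For any prior on $\Theta$ with a continuous density that is positive at $\theta_0$, the posterior law of $\sqrt n(\theta-\hat\theta_n)$ converges almost surely to $\mathcal N(0,I^{-1})$ in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with some consequences of the definition. Given $\xi$, the variables $W(Y_k)$ are independent, with moments bounded uniformly by \ref{HG4}. The Marcinkiewicz--Zygmund inequality gives \ref{HG3}. So Theorem \ref{thm:main} applies on every ball in the definition.

Call $F=F(Y_0,\dots,Y_k)$ a \emph{local observable} if $|F|\le C\prod_iW(Y_i)^C$. We have $\|\partial^\alpha e^{G_\theta(y,\cdot)}\|_\cH\le C\bar g(y)W(y)^C$ for $|\alpha|\le2$. This has two consequences.

First, $\bar F=\E_\theta[F\,|\,\xi]$ belongs to $\cH$. At lags greater than $k$ the correlations of $F$ equal those of $\bar F$, so they decay exponentially and $\PP_\theta$ is mixing. If $F$ is bounded, its Birkhoff averages satisfy an exponential large deviation bound. Indeed, this holds for $\bar F$, and the Birkhoff sum of $F-\bar F$ splits into $k+1$ sums of conditionally independent centred terms, to which Hoeffding's inequality applies.

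Second, since $\theta\mapsto\mu_\theta\in\cH^*$ is $C^2$, the $\theta$-derivatives of order at most two of $p_\theta(y_0,\dots,y_{n-1})$ are bounded by $C_n\prod_i\bar g(y_i)W(y_i)^C$. This justifies every differentiation under the integral sign below.

\emph{Proof of 1.} By \eqref{eq:additive} and the ergodic theorem in the separable space $C^r(K)$, we have $\ell_n/n\to H=\E\Delta$ almost surely. To compare the values of $H$ we use the large deviation argument of \cite{DMOH,MMNP}. If $\PP_\theta\ne\PP_{\theta_0}$, some bounded local observable has different means under the two laws. Its Birkhoff averages provide events $B_n$, depending on $Y_0,\dots,Y_{n-1}$, with $\PP_{\theta_0}(B_n)\to1$ and $\PP_\theta(B_n)\le Ce^{-2\gamma n}$ for some $\gamma>0$. Then
\[
\PP_{\theta_0}\big(B_n\cap\{\ell_n(\theta)-\ell_n(\theta_0)>-\gamma n\}\big)\le e^{\gamma n}\PP_\theta(B_n)\to0,
\]
so $H(\theta)\le H(\theta_0)-\gamma$.

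\emph{Proof of 2.} The function $e^{\Delta_n(\theta)}$ is a probability density in $y_0$. Differentiating its integral once and twice at $\theta_0$ gives
\[
\E[\nabla\Delta_n\,|\,Y_{-n},\dots,Y_{-1}]=0,\qquad\E\big[\nabla^2\Delta_n+\nabla\Delta_n\nabla\Delta_n^{\mathsf T}\big]=0.
\]
Put $\mathsf s=\nabla\Delta(\theta_0)$. By Theorem \ref{thm:main} we may let $n\to\infty$, and we obtain
\[
\E[\mathsf s\,|\,Y_k,\ k<0]=0,\qquad \E[\mathsf s\mathsf s^{\mathsf T}]=-\nabla^2H(\theta_0)=I.
\]
So $\mathsf s\circ\sigma^k$ is a stationary ergodic sequence of square-integrable martingale differences. The central limit theorem for such sequences \cite{Billingsley} and \eqref{eq:additive} give
\begin{equation}\label{eq:score}
V_n\Longrightarrow\mathcal N(0,I),\qquad\E[V_nV_n^{\mathsf T}]\to I.
\end{equation}
The LAN expansion is Taylor's formula, because $\nabla^2\ell_n/n$ converges uniformly near $\theta_0$ to the continuous function $\nabla^2H$.

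\emph{Proof of 3.} The function $H$ has a unique maximum on $\Theta$, so uniform convergence gives $\hat\theta_n\to\theta_0$. For large $n$ we then have $\nabla\ell_n(\hat\theta_n)=0$. Hence $V_n=I_n\sqrt n(\hat\theta_n-\theta_0)$, where $I_n$ is the average of $-\nabla^2\ell_n/n$ over the segment from $\theta_0$ to $\hat\theta_n$. As $I_n\to I$ almost surely, $\sqrt n(\hat\theta_n-\theta_0)=I^{-1}V_n+o_P(1)$. Inserting this in the LAN expansion gives $2(\ell_n(\hat\theta_n)-\ell_n(\theta_0))=V_n\cdot I^{-1}V_n+o_P(1)$.

\emph{Proof of 4.} Let $\varpi$ be the prior density. The posterior density of $v=\sqrt n(\theta-\hat\theta_n)$ is proportional to
\[
\varpi(\hat\theta_n+v/\sqrt n)\exp\big(\ell_n(\hat\theta_n+v/\sqrt n)-\ell_n(\hat\theta_n)\big),
\]
which almost surely converges pointwise to $\varpi(\theta_0)e^{-v\cdot Iv/2}$. Choose a small ball about $\theta_0$ on which $\nabla^2H$ is negative definite. For large $n$, the expression is at most $Ce^{-\gamma|v|^2}$ when $\theta$ is in this ball, for some $\gamma>0$. By part 1, its integral over the remaining $v$ is $O(n^{d/2}e^{-\gamma' n})$ for some $\gamma'>0$. Dominated convergence gives convergence in $L^1(dv)$.
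\end{proof}

\subsection{Fisher information and linear response}

For a local observable $F$, put $\mathcal V(F)=\lim_n n^{-1}\Var\sum_{j<n}F\circ\sigma^j$. The limit is finite because the correlations are summable. The following asymptotic form of the Cram\'er--Rao inequality identifies the kernel of $I$.

\begin{proposition}\label{prop:CR}
In a hidden Gibbs model of order $2$, every local observable satisfies
\begin{equation}\label{eq:CR}
(\partial_v\E_\theta F)^2\le\mathcal V(F)\;v\cdot Iv .
\end{equation}
Moreover, $Iv=0$ if and only if $\partial_v\E_\theta F=0$ for every bounded local observable $F$.
\end{proposition}

\begin{proof}
Suppose that $F$ depends on $Y_0,\dots,Y_k$. By stationarity, $n\,\partial_v\E_\theta F$ is the covariance of $\sum_{j<n}F\circ\sigma^j$ and $\partial_v\ell_{n+k}$. The Cauchy--Schwarz inequality and \eqref{eq:score} give \eqref{eq:CR}, and with it the forward implication. Conversely, if all these derivatives vanish, then $\partial_v\ell_n=0$ almost surely for every $n$. So $v\cdot Iv=0$ by \eqref{eq:score}, and $Iv=0$ because $I$ is positive semidefinite.
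\end{proof}

\subsection{Hyperbolic attractors with Gaussian noise}

We return to \eqref{eq:model}, with $f_\theta$ as in Subsection \ref{ss:attr} and with $h_\theta$ and $\Gamma_\theta$ smooth in all variables. We write $f$, $\Lambda$ and $m$ for the objects at $\theta_0$.

\begin{theorem}\label{thm:attractor}
The model \eqref{eq:model} is a hidden Gibbs model of every order, so Theorem \ref{thm:stat} applies to it. In addition:
\begin{enumerate}
\item If $\Gamma$ does not depend on $\theta$, then $Iv=0$ if and only if
\[
\mathcal R_k(\Psi):=\partial_v\int\Psi\big(h_\theta(x),h_\theta(f_\theta x),\dots,h_\theta(f_\theta^kx)\big)\,dm_\theta(x)=0
\]
for every $k$ and every smooth $\Psi$.
\item If also $h$ is an embedding that does not depend on $\theta$, then $\PP_\theta=\PP_{\theta_0}$ implies $f_\theta=f$ on $\Lambda$, and $Iv=0$ implies $\partial_vf_\theta=0$ on $\Lambda$.
\item The almost sure and distributional limits in parts 1, 3 and 4 of Theorem \ref{thm:stat} remain valid, for the same estimator, if $X_0$ is drawn from any absolutely continuous probability on $U$.
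\end{enumerate}
\end{theorem}

\begin{proof}
In the coding of Proposition \ref{prop:coding}, take
\[
G_\theta(y,\xi)=-\tfrac12\big|\Gamma_\theta^{-1/2}\big(y-h_\theta(\pi_\theta\xi)\big)\big|^2-\tfrac12\log\det(2\pi\Gamma_\theta),\qquad W(y)=1+|y|^2.
\]
Then \ref{HG1} and \ref{HG2} hold. The envelope is at most $Ce^{-|y|^2/C}$, which gives \ref{HG4}.

\emph{Proof of 1.} By Proposition \ref{prop:coding} and the differentiability of $\mu_\theta$ in $\cH^*$, $|\mathcal R_k(\Psi)|$ is bounded by a constant times the $C^1$ norm of $\Psi$ on a fixed ball. So $\mathcal R_k$ is a compactly supported distribution. For a bounded $F(Y_0,\dots,Y_k)$ we have $\partial_v\E_\theta F=\mathcal R_k(\Psi)$, where $\Psi$ is the convolution of $F$ with the noise density. If every $\mathcal R_k$ vanishes, then $Iv=0$ by Proposition \ref{prop:CR}. Conversely, suppose that $Iv=0$ and take $F$ to be a trigonometric function. The Fourier transform of a Gaussian density has no zeros, so the Fourier transform of $\mathcal R_k$ vanishes, and hence $\mathcal R_k=0$.

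\emph{Proof of 2.} By the same deconvolution, $\PP_\theta$ determines the law of $(X_0,X_1)$. This gives the first claim. For the second, let $\zeta:M\to\R^D$ be smooth. Choose a smooth $\Psi$ with $\Psi(h(x),h(x'))=\langle\zeta(x),h(x')-h(fx)\rangle$ for $x,x'$ near $\Lambda$. Then
\[
0=\mathcal R_1(\Psi)=\int\langle\zeta,Dh\,\partial_vf_\theta\rangle\,dm .
\]
Since $\zeta$ is arbitrary, $Dh$ is injective and $m$ has support $\Lambda$, the claim follows.

\emph{Proof of 3.} Let $\PP^x$ be the law of $(Y_k)_{k\ge0}$ given $X_0=x$. If $x$ and $x'$ lie on the same stable manifold, then $\sum_k|h_{\theta_0}(f^kx)-h_{\theta_0}(f^kx')|^2<\infty$. By Kakutani's theorem $\PP^x$ and $\PP^{x'}$ are then equivalent. So if an event $B$, depending on $(Y_k)_{k\ge0}$, is $\PP$-null, the set $\{x\in U:\PP^x(B)=0\}$ has full $m$-measure and is saturated by stable manifolds.

Such a set has full Lebesgue measure in $U$. This is because the unstable conditional measures of $m$ are equivalent to Lebesgue measure and the stable foliation is absolutely continuous \cite{YoungSRB}. Hence the new law of the data is absolutely continuous with respect to $\PP$. Almost sure limits and limits in probability are therefore preserved. By \eqref{eq:additive}, $V_n$ is a normalised ergodic sum up to a term that tends to zero. Its limit law is thus unchanged by an absolutely continuous change of measure \cite{Eagleson,Zweimuller}.
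\end{proof}

\begin{example}
Let $f_\theta(x)=Lx+\sum_i\theta_i\beta_i(x)$ on $\mathbb T^2$, where $L$ is a hyperbolic automorphism and the $\beta_i$ are linearly independent smooth vector fields. Let $h$ be any embedding and $\Gamma$ any fixed covariance. If $\Theta$ is a small closed ball about $0$, part 2 shows that all the hypotheses of Theorem \ref{thm:stat} hold at every interior point of $\Theta$.
\end{example}

\subsection{The small-noise limit}

Suppose now that $h$ is a fixed embedding. Identify $M$ with its image in $\R^D$, with the induced metric, and take $\Gamma=\varepsilon^2\mathrm{Id}$. Let $I_\varepsilon$ be the Fisher information. Differentiating $f_\theta\circ j_\theta=j_\theta\circ f$ at $\theta_0$ shows that $\eta_v=\partial_vj_\theta$ is the unique continuous vector field on $\Lambda$ with
\begin{equation}\label{eq:shadow}
\eta_v\circ f-Df\,\eta_v=\partial_vf_\theta .
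\end{equation}
This is the shadowing direction used in sensitivity analysis \cite{Wang}.

\begin{theorem}\label{thm:small}
For every $v\in\R^d$,
\[
\lim_{\varepsilon\to0}\varepsilon^2\,v\cdot I_\varepsilon v=\int|\eta_v|^2\,dm .
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Use the coding centred at $\theta_0$, and let $q_\theta$ be the joint density of $(\xi_0,\dots,\xi_{n-1},Y_0,\dots,Y_{n-1})$. By the Gibbs property and \ref{HG2},
\[
\log q_\theta=\sum_{k<n}\big(\phi_\theta(S^k\xi)-\Prs(\phi_\theta)+G_\theta(Y_k,S^k\xi)\big)+O\Big(1+\sum_{k<n}\tau^{3\min\{k,n-k\}}W(Y_k)\Big).
\]
For fixed $\varepsilon$, the error term has bounded expectation. Relative entropy does not increase on passing to a marginal, so $\E[\ell_n(\theta_0)-\ell_n(\theta)]\le\E\log(q_{\theta_0}/q_\theta)$. Dividing by $n$ and letting $n\to\infty$ gives
\[
H(\theta_0)-H(\theta)\le\Prs(\phi_\theta)-\Prs(\phi_{\theta_0})-\mu_{\theta_0}(\phi_\theta-\phi_{\theta_0})+\frac1{2\varepsilon^2}\int|j_\theta(x)-x|^2\,dm(x).
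\]
The first three terms on the right sum to $O(|\theta-\theta_0|^2)$ and do not involve $\varepsilon$. Comparing second derivatives at $\theta_0$, we get
\[
v\cdot I_\varepsilon v\le\varepsilon^{-2}\int|\eta_v|^2\,dm+C|v|^2 .
\]

\emph{Lower bound.} We may assume that $\int|\eta_v|^2dm>0$. Let $\tilde f:\R^D\to\R^D$ be smooth and compactly supported, and equal near $\Lambda$ to $f$ composed with the nearest-point projection onto $M$. For a smooth, compactly supported $\zeta:\R^D\to\R^D$, define
\[
F(y,y')=\langle\zeta(y),y'-\tilde f(y)\rangle,\qquad\zeta^\sharp=\zeta\circ f^{-1}-D\tilde f^{\mathsf T}\zeta\quad\text{on }\Lambda .
\]
We apply \eqref{eq:CR} to $F(Y_0,Y_1)$.

Let $F_\varepsilon$ be the convolution of $F$ with the noise density. Then $F_\varepsilon-F=O(\varepsilon^2)$ in $C^1$ on compact sets, and $F(x,fx)=0$ for $x\in M$ near $\Lambda$. Using the bound on $\mathcal R_1$, then \eqref{eq:shadow} and the invariance of $m$, we find
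\[
\partial_v\E_\theta F=\int\langle\zeta,\partial_vf_\theta\rangle\,dm+O(\varepsilon^2)=\int\langle\zeta^\sharp,\eta_v\rangle\,dm+O(\varepsilon^2).
\]

To compute $\mathcal V(F)$ we condition on the orbit. The conditional mean of $F(Y_k,Y_{k+1})$ is $F_\varepsilon(X_k,fX_k)$. This is a H\"older observable of norm $O(\varepsilon^2)$, so it contributes $O(\varepsilon^4)$. For the conditional variance, Taylor's formula gives
\[
F(Y_k,Y_{k+1})=\varepsilon\big\langle\zeta(X_k),Z_{k+1}-D\tilde f(X_k)Z_k\big\rangle+\varepsilon^2R_k .
\]
The $R_k$ have uniformly bounded conditional second moments and are conditionally $1$-dependent. Up to two boundary terms, the linear parts sum to $\varepsilon\sum_k\langle\zeta^\sharp(X_k),Z_k\rangle$. Hence $\mathcal V(F)=\varepsilon^2\int|\zeta^\sharp|^2dm+O(\varepsilon^3)$. Provided that $\zeta^\sharp\ne0$, inequality \eqref{eq:CR} gives
\[
\liminf_{\varepsilon\to0}\varepsilon^2\,v\cdot I_\varepsilon v\ge\frac{\big(\int\langle\zeta^\sharp,\eta_v\rangle\,dm\big)^2}{\int|\zeta^\sharp|^2\,dm}.
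\]

By hyperbolicity, the equation $\chi-Df^{\mathsf T}(\chi\circ f)=\eta_v$ has a continuous solution $\chi$ tangent to $M$ along $\Lambda$. It is obtained by summing a geometric series on each of the two invariant subbundles of the adjoint cocycle. If $\zeta$ tends uniformly to $\chi\circ f$ on $\Lambda$, then $\zeta^\sharp$ tends uniformly to $\eta_v$, and the last quotient tends to $\int|\eta_v|^2dm$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app}

Let $N_\Sigma$ be the number of symbols, and write $\osc F=\max F-\min F$. From \eqref{eq:wab},
\[
a_{k+1}=\tau(a_k+w_k),\qquad b_{k+1}=\sqrt\tau\,b_k+\tfrac4\tau a_{k+1},\qquad b_k\ge4 .
\]
In particular, for $1\le i\le n_0$,
\begin{equation}\label{eq:dom}
a_k+w_k+\dots+w_{k+i-1}\le Ca_{k+i},\qquad a_{k+i}+b_k\le Cb_{k+i}.
\end{equation}
If $x$ and $x'$ share their first $N\ge1$ symbols, their preimages are paired by prefixing the same symbol. Paired preimages share $N+1$ symbols.

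\emph{Proof of (i).} The pairing gives $[u_{k+1}]\le\tau([u_k]+w_k)$, so $[u_k]\le a_k$ by induction. Bounding the terms of $\cL_{\psi_k}e^{u_k}$ above and below gives
\[
\osc u_{k+1}\le\osc u_k+2w_k+\log N_\Sigma .
\]
Every point has a preimage under $S^{n_0}$ with any prescribed first symbol, and in particular one at which $u_k\ge\max u_k-a_k$. Therefore
\[
\osc u_{k+n_0}\le a_k+2(w_k+\dots+w_{k+n_0-1})+n_0\log N_\Sigma .
\]
Use the first estimate for the first $n_0$ steps and the second one afterwards. By \eqref{eq:dom} we obtain $\osc u_k\le Ca_k$. This proves (i), as $u_k(x_*)=0$.

\emph{Proof of (ii).} Write $A_kF(x)=\sum_{Sz=x}p_k(z)F(z)$, where the weights $p_k(z)$ are positive and sum to one. For paired preimages,
\[
|\log p_k(z)-\log p_k(z')|\le2a_{k+1}\tau^N .
\]
Since $|p-p'|\le(p+p')|\log p-\log p'|$, we get $[A_kF]\le\tau[F]+4a_{k+1}\sup|F|$. This proves (ii).

\emph{Proof of (iii).} We use a coupling argument of the kind given in \cite{KKM}, with time-dependent constants. Let $\mathcal C_k=\{F>0:[\log F]\le b_k\}$ and $\kappa=\max\{\sqrt\tau,1/2\}$. If $F\in\mathcal C_k$, then
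\begin{equation}\label{eq:cone}
[\log A_kF]\le\tau b_k+2a_{k+1}\le\kappa b_{k+1}.
\end{equation}
Let $F\in\mathcal C_k$ and put $F'=A_{k+n_0-1}\cdots A_kF$. In the average that defines $F'(x)$, each preimage has weight at least
\[
N_\Sigma^{-n_0}\exp\big(-\osc u_k-2(w_k+\dots+w_{k+n_0-1})\big).
\]
At one of these preimages $F\ge e^{-b_k}\max F$. By (i) and \eqref{eq:dom}, it follows that $F'\ge\delta$, where $\delta=e^{-Cb_{k+n_0}}\max F$.

Set $F''=F'-(1-\kappa)\delta$. On $[\delta,\infty)$, the derivative of $\log(s-(1-\kappa)\delta)$ with respect to $\log s$ is at most $1/\kappa$. So \eqref{eq:cone} gives $F''\in\mathcal C_{k+n_0}$. After increasing $C$, which is possible because $b_{k+n_0}\ge1$, we also have
\[
\max F''\le\big(1-e^{-Cb_{k+n_0}}\big)\max F .
\]

Now let $\|F\|\le1$. Then $F+2$ belongs to $\mathcal C_k$ and is at most $3$. Apply the preceding step $\lfloor n/n_0\rfloor$ times, and then apply the remaining operators, which preserve the cones and do not increase the maximum. The operators fix constants, so $A_{k+n-1}\cdots A_kF$ differs by a constant from a function $\tilde F\in\mathcal C_{k+n}$ with
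\[
\max\tilde F\le3\prod_{i=1}^{\lfloor n/n_0\rfloor}\big(1-e^{-Cb_{k+in_0}}\big).
\]
Finally $\|Q\tilde F\|\le(1+b_{k+n})\max\tilde F$, which proves (iii). \qed

\end{document}
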